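\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\def\G{\mathrm{G}}
\def\K{\mathrm{K}}
\def\Pg{\mathrm{P}}
\def\L{\mathrm{L}}
\def\Og{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\HS{\mathrm{HS}}
\def\X{\mathsf{X}}
\def\B{\mathsf{B}}
\def\V{\mathsf{V}}
\def\Dsf{\mathsf{D}}
\def\proj{\mathsf{P}}
\def\Ca{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Hc{\mathcal{H}}
\def\Mc{\mathcal{M}}
\def\Ss{\mathcal{S}}
\def\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

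\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Resonances of Capelli operators: a short proof]{A short computation of the resonances of the Capelli operators and of their residue representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\G,\G')$ be one of the dual pairs $(\Og_{1,1},\Sp_2(\R))$ and $(\Sp_2(\R),\Og_{p,p})$, $p\geq 2$. Bramati, Pasquale and Przebinda found the resonances of the associated Capelli operator and described the residue representations by means of Howe's correspondence. We give a shorter proof of their results. The resolvent is continued by one subtraction, with no Paley--Wiener estimate and no shift of contour. The residue representations are obtained directly from the Fourier transform along the $\G$-orbits, with no general theorem on theta lifts.
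\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A self-adjoint operator $H$ with spectrum $[0,+\infty)$ may have no eigenvalues and still carry discrete spectral data. Its resolvent $(H-z^2)^{-1}$ is holomorphic on the half-plane $\CC^+=\{\Im z>0\}$, and the matrix coefficients between test functions often continue meromorphically to $\CC$. The poles are the resonances of $H$; see \cite{DZ19}. The first example is $H=-d^2/dt^2$ on the line, for which
\begin{equation}\label{free}
(H-z^2)^{-1}w(t)=\frac{i}{2z}\int_\R e^{iz|t'|}\,w(t+t')\,dt'\,.
\end{equation}
If $H$ commutes with a group, the range of each residue is a representation of that group. These representations were determined for Riemannian symmetric spaces of rank one in \cite{MW00,HP09}, and for pseudo-Riemannian hyperbolic spaces in \cite{FS23,Rob23}.

Bramati, Pasquale and Przebinda \cite{BPP23} posed the same problem for the Weil representation and a reductive dual pair $(\G,\G')$. The role of $H$ is then played by a Capelli operator $\Ca^+$, which up to a sign and a constant is the image of the Casimir element of either group. Their main result concerns $(\Sp_2(\R),\Og_{p,p})$ with $p\geq 2$ (Theorems 23 and 31 of the arXiv version). It has two parts.
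\begin{enumerate}
\item The resonances are simple poles at $z=-in$, $n\in\ZZ_{\geq0}$. The residue at $-in$ is given by the character of a reducible principal series representation of $\G$.
\item The residue representation is the direct sum of modules $\sigma\otimes\sigma'$, one for each constituent $\sigma$ of this principal series. If $\sigma$ is tempered, then $\sigma'$ is irreducible and unitary, and is attached to $\sigma$ by Howe's correspondence. If $\sigma$ is finite dimensional, then $\sigma'$ is admissible and quasi-simple; it is irreducible and unitary when $\sigma$ is trivial.
\end{enumerate}
We reprove these statements as Theorems \ref{thm:resonances} and \ref{thm:main}, and their analogue for $(\Og_{1,1},\Sp_2(\R))$ as Proposition \ref{pro:O11} and Theorem \ref{thm:O11}.

In \cite{BPP23}, as in the later papers \cite{FS23,Rob23}, the resolvent is continued by proving a Paley--Wiener estimate and moving contours. We subtract the singularity of the spectral integral instead, as in the classical proof of the Sokhotski--Plemelj formulas. This requires no bound off the real axis and treats both principal series at once. For the tempered summands, \cite{BPP23} relies on the general theorem \cite[Theorem 3.1]{Prz93}. We replace it by Schur's lemma and one change of variables. The assertions on the finite dimensional summand are stated in \cite{BPP23} without a detailed argument, and we prove them as well. For $(\Og_{1,1},\Sp_2(\R))$, formula \eqref{free} and Hecke's identity take the place of a direct integral decomposition, of integrals of Bessel functions and of Howe's duality theorem.

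Several ideas are borrowed. The use of the Plancherel formula along the $\G$-orbits, the inequality \eqref{proper} and the separation of the summands by $\K$-types come from \cite{BPP23}. Lemma \ref{lem:Mackey} is Mackey's irreducibility argument. Together with Proposition \ref{pro:unitary}, it is an elementary case of the method of Howe \cite{How79} and Li \cite{Li89} for the stable range. Proposition \ref{pro:cone} follows the pattern of \cite{KR90}, in the light cone model of \cite{HT93}. Computing the Fourier transform of a homogeneous function from Gaussians is the device of Tate's thesis.

The statement (2) has to be made precise in one respect. The range of a residue operator consists of tempered distributions, but it need not be stable under $\G'$; see Appendix \ref{appendix}. By the residue representation we therefore mean the $\G\G'$-module spanned by this range. Its unitary summands are completed, as they are in \cite{BPP23}.

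Section \ref{section:tools} contains the continuation lemma and the textbook facts on $\SL_2(\R)$ that we use. Section \ref{section:O11} deals with $(\Og_{1,1},\Sp_2(\R))$. In section \ref{section:orbits} we introduce the Fourier transform along the orbits, and in section \ref{section:Opp} we apply it to $(\Sp_2(\R),\Og_{p,p})$. The trivial constituent for $p=2$ is treated in Appendix \ref{appendix}.

\section{Abstract resonances and background}\label{section:tools}

We write $(u,v)=\int u\overline v$, also when $u$ is a distribution and $v$ is a test function. A family of operators from test functions to distributions is called meromorphic if its matrix coefficients are. The Hilbert--Schmidt norm of a matrix $x$ is $|x|$.

For both pairs, the Weil representation twisted by a character is a unitary representation $\omega_0$ of $\G\G'$ on a space $\L^2(\X)$, given explicitly below. It preserves the Schwartz space $\Ss(\X)$ and extends to the tempered distributions $\Ss^*(\X)$. By definition, two irreducible unitary representations $\sigma$ of $\G$ and $\sigma'$ of $\G'$ are in Howe's correspondence if there is a non-zero continuous $\G\G'$-map from $\Ss(\X)$ to $\sigma\otimes\sigma'$; see \cite{How89}.

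\subsection{Continuation of a spectral integral}

\begin{lem}\label{lem:continuation}
Let $\varphi$ be an even meromorphic function on $\CC$ which has no real pole and is integrable on $\R$. Then
\[
F(z)=\int_\R\frac{\varphi(\lambda)}{\lambda^2-z^2}\,d\lambda\qquad(z\in\CC^+)
\]
extends meromorphically to $\CC$. The function $F(z)-\pi i\varphi(z)/z$ is holomorphic near $\R$, and
\begin{equation}\label{jump}
F(z)=F(-z)+2\pi i\,\frac{\varphi(z)}{z}\,.
\end{equation}
\end{lem}

\begin{proof}
For $z\in\CC^+$ we have $\int_\R(\lambda^2-z^2)^{-1}d\lambda=\pi i/z$. So, away from the poles of $\varphi$,
\[
F(z)=\pi i\,\frac{\varphi(z)}{z}+\int_\R\frac{\varphi(\lambda)-\varphi(z)}{\lambda^2-z^2}\,d\lambda\,.
\]
Since $\varphi(\lambda)$ is a meromorphic function of $\lambda^2$, the integrand is a difference quotient and is holomorphic in $(\lambda,z)$ across $\lambda^2=z^2$. It is $O\big((1+|\varphi(\lambda)|)/(1+\lambda^2)\big)$, uniformly for $z$ in any compact subset of $\CC$ free of poles of $\varphi$. The integral is therefore an even holomorphic function of $z$ off these poles. This gives the extension and \eqref{jump}, which in turn shows that $F$ is meromorphic in the lower half-plane.
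\end{proof}

\subsection{Representations of $\Sp_2(\R)$}\label{subsection:SL2}

The following facts on $\Sp_2(\R)=\SL_2(\R)$ can be found in \cite[Chapters II, X, XI]{Kna86} and \cite[Chapters VI--VIII]{Lan85}. Set
\[
k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\quad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
e^-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
A vector has weight $m$ if each $k_\theta\in\K=\SO_2$ multiplies it by $e^{im\theta}$. For $\varepsilon\in\{0,1\}$ and $\nu\in\CC$, the principal series representation $\pi_{\varepsilon,\nu}$ acts by right translations on the functions on $\R^2\setminus\{0\}$ of parity $\varepsilon$ which are homogeneous of degree $-1-\nu$. Its weights are the integers $m\equiv\varepsilon \pmod 2$, each occurring once. The Casimir element $\Ca=h^2-2h+4e^+e^-$ acts on it by $\nu^2-1$.

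\smallskip
\noindent\emph{Constituents.} The unitary representation $\pi_{0,0}$ is irreducible. The unitary representation $\pi_{1,0}$ is the direct sum of the limits of discrete series $\Dsf^0_-$ and $\Dsf^0_+$, which carry its negative and its positive weights. If $n\in\ZZ_{>0}$ and $\varepsilon\not\equiv n$, then $\pi_{\varepsilon,\pm n}$ has three constituents: the discrete series $\Dsf^{-n}$, the $n$-dimensional representation $\V_n$ and the discrete series $\Dsf^n$. They carry the weights $m<-n$, $|m|<n$ and $m>n$, respectively.

\smallskip
\noindent\emph{Characters.} Write $\sigma(f)=\int f(g)\sigma(g)\,dg$ and $\Theta_\sigma(f)=\tr\sigma(f)$. The character $\Theta_{\varepsilon,\nu}$ of $\pi_{\varepsilon,\nu}$ is even in $\nu$. For a constant $c>0$ it is the measure
\begin{equation}\label{character}
\Theta_{\varepsilon,\nu}(f)=c\int_\K\int_{\R^\times}\int_\R
f\left(k\begin{pmatrix}a&t\\0&a^{-1}\end{pmatrix}k^{-1}\right)\sgn(a)^\varepsilon|a|^{\nu}\,dt\,\frac{da}{|a|}\,dk\,.
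\end{equation}
In particular $\Theta_{\varepsilon,\nu}(f)$ is entire in $\nu$ if $f$ is a test function. The matrix in \eqref{character} has norm $(a^2+a^{-2}+t^2)^{1/2}$, so integrating first in $t$ we get
\begin{equation}\label{growth}
\int|g|^{-N}\,d|\Theta_{\varepsilon,\nu}|(g)<\infty\qquad(N>1+|\Re\nu|)\,.
\end{equation}
The Haar measure in Cartan coordinates is a multiple of $\sinh(2t)\,dk\,dt\,dk'$, where $|g|^2=2\cosh 2t$. Hence
\begin{equation}\label{Haar}
\int|g|^{-N}\,dg<\infty\qquad(N>2)\,.
\end{equation}

\smallskip
\noindent\emph{Plancherel formula.} Let $\HS(\sigma)$ be the space of Hilbert--Schmidt operators on the space of $\sigma$. For a suitable Haar measure, which we fix, $f\mapsto(\sigma(f))_\sigma$ extends to a unitary map of $\L^2(\Sp_2(\R))$ onto $\int^\oplus\HS(\sigma)\,d\mu(\sigma)$. Here $\mu$ has mass $n/2\pi$ at each of $\Dsf^{\pm n}$, and the rest of $\mu$ is given, with $\lambda$ running over $\R$, by
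\[
d\mu(\pi_{0,i\lambda})=\frac{\lambda}{8\pi}\tanh\Big(\frac{\pi\lambda}{2}\Big)\,d\lambda\,,\qquad
d\mu(\pi_{1,i\lambda})=\frac{\lambda}{8\pi}\coth\Big(\frac{\pi\lambda}{2}\Big)\,d\lambda\,.
\]

\section{The pair $(\Og_{1,1},\Sp_2(\R))$}\label{section:O11}

\subsection{The groups and the Capelli operator}

Let $\X=\R^2$, viewed as row vectors, and let $j=k_{\pi/2}$. The group $\Og_{1,1}$ is generated by the matrices $h_a=\operatorname{diag}(a,a^{-1})$, $a\in\R^\times$, and by the interchange $s$ of the two coordinates, which satisfies $sh_as^{-1}=h_{1/a}$. With $\mathcal Fv(y)=\int_\X e^{-2\pi i yx^t}v(x)\,dx$ and $g\in\Sp_2(\R)$, the representation is
\[
\omega_0(h_a)v(x)=|a|^{-1}v(a^{-1}x)\,,\qquad
\omega_0(s)v(x)=\mathcal Fv(xj)\,,\qquad
\omega_0(g)v(x)=v(xg)\,.
\]
In polar coordinates $(r,\theta)$ the Capelli operator is $\Ca^+=-(r\partial_r+1)^2$. For $v\in\Ss(\X)$ set
\begin{equation}\label{v0}
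v_0(x)=\int_0^\infty v(rx)\,dr=\int_0^\infty\omega_0(h_a)v(x)\,\frac{da}{a}\qquad(x\neq0)\,.
\end{equation}

\subsection{The resonance}

\begin{pro}\label{pro:O11}
As an operator from $C_c^\infty(\X\setminus\{0\})$ to its dual, $(\Ca^+-z^2)^{-1}$ extends meromorphically from $\CC^+$ to $\CC$. Its only pole is $z=0$. This pole is simple, with residue $v\mapsto\frac i2v_0$.
\end{pro}

\begin{proof}
The substitution $w(t,\theta)=e^tv(e^t\cos\theta,e^t\sin\theta)$ is unitary and turns $\Ca^+$ into $-\partial_t^2$. By \eqref{free},
\[
(\Ca^+-z^2)^{-1}v(x)=\frac{i}{2z}\int_0^\infty e^{iz|\log r|}\,v(rx)\,dr\,.
\]
For $v\in C_c^\infty(\X\setminus\{0\})$ the integral is entire in $z$, locally uniformly in $x\neq0$, and it equals $v_0(x)$ at $z=0$.
\end{proof}

\subsection{The resonance representation}

Taking for $v$ a function of $r$ times a function of $\theta$, we see that the range of the residue consists of all smooth functions on $\X\setminus\{0\}$ homogeneous of degree $-1$. Let $\L^2_0(\X)$ be its completion in the norm of $\L^2(S^1)$. This space embeds continuously in $\Ss^*(\X)$. Let $\chi_{\varepsilon,\delta}$ be the character of $\Og_{1,1}$ with $h_a\mapsto\sgn(a)^\varepsilon$ and $s\mapsto(-1)^\delta$.

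\begin{thm}\label{thm:O11}
As a representation of $\Og_{1,1}\times\Sp_2(\R)$,
\[
\L^2_0(\X)=(\chi_{0,0}\otimes\pi_{0,0})\oplus(\chi_{1,0}\otimes\Dsf^0_+)\oplus(\chi_{1,1}\otimes\Dsf^0_-)\,.
\]
The summands are irreducible and unitary, and the two factors of each are in Howe's correspondence. The determinant $\chi_{0,1}$ does not occur.
\end{thm}

\begin{proof}
By the definition of the principal series, $\Sp_2(\R)$ acts on $\L^2_0(\X)$ by $\pi_{0,0}\oplus\pi_{1,0}$. The function $e_m=r^{-1}e^{im\theta}$ has weight $m$, and $h_a$ multiplies it by $\sgn(a)^m$.

To find the action of $s$, note that $(\omega_0(h_a)v,u)=O(\min(a,a^{-1}))$ for $u,v\in\Ss(\X)$ and $a>0$. So the last integral in \eqref{v0} converges in $\Ss^*(\X)$, and the substitution $a\mapsto1/a$ shows that $v\mapsto v_0$ commutes with $\omega_0(s)$. Take $v=r^{|m|}e^{im\theta}e^{-\pi r^2}$. Then $v_0$ is a positive multiple of $e_m$, and $\mathcal Fv=i^{-|m|}v$ by Hecke's identity \cite[Chapter IV, Theorem 3.4]{SW71}. Thus $\omega_0(s)e_m=i^{m-|m|}e_m$. This scalar is $-1$ if $m$ is odd and negative, and $1$ otherwise, which proves the decomposition.

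Finally, $v\mapsto v_0$ is a continuous equivariant map $\Ss(\X)\to\L^2_0(\X)$ with dense range. So each summand occurs in Howe's correspondence.
\end{proof}

\section{Decomposing the restriction to $\Sp_2(\R)$ along its orbits}\label{section:orbits}

\subsection{The groups and the Capelli operator}

From now on $\G=\Sp_2(\R)$ and $\G'=\Og_{p,p}$, with $p\geq2$. Let $\X=M_{2,p}(\R)$ and denote the rows of $x\in\X$ by $x_1,x_2$. Then
\[
\omega_0(g)u(x)=u(g^{-1}x)\quad(g\in\G)\,,\qquad \Ca^+=-\omega_0(\Ca)-1\,.
\]
We realize $\G'$ as the orthogonal group of the form $Q(x_1,\eta)=x_1\eta^t$ on $\R^p\times\R^p$. It acts by linear changes of variables on the partial Fourier transform
\[
\wt u(x_1,\eta)=\int_{\R^p}u(x_1,x_2)\,e^{-2\pi i x_2\eta^t}\,dx_2\,,
\]
and this action commutes with that of $\G$; see \cite[Chapter III]{HT92}. (Another normalization of $\omega_0$ would only twist all the $\G'$-modules below by one unitary character.) If $\mathcal E$ is the Euler operator of $\R^{2p}$, then
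\begin{equation}\label{sl2}
\wt{\omega_0(e^-)u}=-2\pi i\,Q\,\wt u\,,\qquad\wt{\omega_0(h)u}=-(\mathcal E+p)\,\wt u\,.
\end{equation}
Let $\Pg'\subseteq\G'$ be generated by the maps $(x_1,\eta)\mapsto(x_1a,\eta(a^t)^{-1})$, with $a\in\GL_p(\R)$, and $(x_1,\eta)\mapsto(x_1,\eta-x_1\beta)$, with $\beta$ skew-symmetric. Composing $\wt u$ with these maps replaces $u(x)$ by
\begin{equation}\label{parabolic}
|\det a|\,u(xa)\qquad\text{and}\qquad e^{2\pi i\,x_1\beta x_2^t}\,u(x)\,,
\end{equation}
respectively. The functions $x_1\beta x_2^t$ are the linear combinations of the $2\times2$ minors of $x$.

\subsection{The Fourier transform along the orbits}

Let $\X^{\max}\subseteq\X$ be the set of matrices of rank $2$, and let $\Dc=C_c^\infty(\X^{\max})$. If $y=gx\in\X^{\max}$, then $g^{-1}=xy^t(yy^t)^{-1}$. Since $|g|=|g^{-1}|$ on $\G$, for each $u\in\Dc$ there is a constant $C_u$ such that
\begin{equation}\label{proper}
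|g|\leq C_u|x|\qquad\text{whenever } gx\in\supp u\,.
\end{equation}
So for $u,v\in\Dc$ the functions $u_x(g)=u(gx)$ and $\psi_{u,v}(g)=\int_\X u(gx)\overline{v(x)}\,dx$ are in $C_c^\infty(\G)$.

For a principal series representation $\sigma$ of $\G$, or a constituent of one, define
\[
\widehat u(x)=\sigma(u_x)\,,\qquad T_\sigma u(x)=\tr\widehat u(x)=\Theta_\sigma(u_x)\qquad(u\in\Dc\,,\ x\in\X^{\max})\,.
\]
The operator $T_\sigma:\Dc\to C^\infty(\X^{\max})$ is denoted by $\omega_0(\Theta_{\sigma^c})$ in \cite{BPP23}. We abbreviate $T_{\pi_{\varepsilon,\nu}}$ to $T_{\varepsilon,\nu}$. By the invariance of the Haar measure,
\begin{equation}\label{rules}
\widehat{\omega_0(g)u}(x)=\sigma(g)\,\widehat u(x)\,,\qquad\widehat u(gx)=\widehat u(x)\,\sigma(g)^{-1}\,.
\end{equation}
Taking traces, we see that $T_\sigma$ commutes with $\G$.

Let $\B\subseteq\X^{\max}$ be the set of matrices of the form
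\[
b=\begin{pmatrix}1&0&*&\cdots&*\\0&t&*&\cdots&*\end{pmatrix}\qquad(t\neq0)\,.
\]
The map $(g,b)\mapsto gb$ is a diffeomorphism of $\G\times\B$ onto the set of matrices whose first two columns are independent. This set has full measure in $\X$. As $dx$ is $\G$-invariant, $dx=dg\,db$ for a measure $db$ on $\B$. Thus $u\mapsto(u_b)_{b\in\B}$ identifies
\begin{equation}\label{regular}
\L^2(\X)=\L^2(\B,\L^2(\G))\,,
\end{equation}
with $\G$ acting by left translations on $\L^2(\G)$. Moreover every test function on $\G$ is of the form $u_b$ with $u\in\Dc$, so $T_\sigma\neq0$.

Suppose that $\sigma$ is unitary. By \eqref{rules}, $T_\sigma u(gb)=\tr(\widehat u(b)\sigma(g)^*)$. Integrating against $\overline{v(gb)}\,dg\,db$ gives
\begin{equation}\label{unfolding}
\Theta_\sigma(\psi_{u,v})=(T_\sigma u,v)=\int_\B\tr\big(\widehat u(b)\,\widehat v(b)^*\big)\,db\qquad(u,v\in\Dc)\,.
\end{equation}
If $\sigma$ is also irreducible, let $\Hc_\sigma=\L^2(\B,\HS(\sigma))$. We regard its elements as functions defined almost everywhere on $\X^{\max}$, by the rule $F(gx)=F(x)\sigma(g)^{-1}$. Let $\G$ act on $\Hc_\sigma$ by left multiplication by $\sigma(g)$, and let $\Pg'$ act by \eqref{parabolic}. The latter action is unitary, because $x\mapsto xa$ multiplies $dx$ and the quotient measure $db$ by the same factor.

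\begin{lem}\label{lem:Mackey}
The representation of $\G\times\Pg'$ on $\Hc_\sigma$ is irreducible. The map $\Dc\ni u\mapsto\widehat u\in\Hc_\sigma$ is equivariant and has dense range.
\end{lem}

\begin{proof}
Let $A$ be a bounded operator commuting with $\G\times\Pg'$. The minors separate the points of $\B$, so the multipliers in \eqref{parabolic} generate the von Neumann algebra $\L^\infty(\B)$. Hence $(AF)(x)=A(x)F(x)$ for a measurable field $A(x)$ of operators on $\HS(\sigma)$. For each $a\in\GL_p(\R)$ we have $A(xa)=A(x)$ almost everywhere. Since $\GL_p(\R)$ is transitive on $\X^{\max}$, the field is almost everywhere constant. This constant commutes with the left multiplications by $\sigma(\G)$. It also commutes with the right multiplications, because $F$ and $AF$ obey the same transformation rule. By Schur's lemma it is a scalar.

The map $u\mapsto\widehat u$ is equivariant by \eqref{rules} and \eqref{parabolic}. It is non-zero, so its range is dense.
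\end{proof}

\section{The pair $(\Sp_2(\R),\Og_{p,p})$, $p\geq2$}\label{section:Opp}

\subsection{The resonances}

Apply the Plancherel formula to \eqref{regular}, and let $\L^2(\X)_{\rm cont}$ be the part carried by the principal series. On the fiber over $\pi_{\varepsilon,i\lambda}$ the operator $\Ca^+$ is multiplication by $\lambda^2$. As in \cite{BPP23}, the object to be continued is the resolvent of $\Ca^+$ on this part. We let $R(z)$, $z\in\CC^+$, be $(\Ca^+-z^2)^{-1}$ on $\L^2(\X)_{\rm cont}$ and zero on its orthogonal complement.

\begin{thm}\label{thm:resonances}
As an operator from $\Dc$ to its dual, $R(z)$ extends meromorphically to $\CC$. Its poles are the points $-in$, $n\in\ZZ_{\geq0}$, and they are simple. The residue at $0$ is $\frac{i}{4\pi}T_{1,0}$. For $n>0$ the residue at $-in$ is $\frac{i}{2\pi}T_{\varepsilon,n}$, where $\varepsilon\not\equiv n$.
\end{thm}

\begin{proof}
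Let $u,v\in\Dc$. By the Plancherel formula and \eqref{unfolding}, $(R(z)u,v)$ is the integral $F(z)$ of Lemma \ref{lem:continuation} for
\[
\varphi(\lambda)=\frac{\lambda}{8\pi}\Big(\tanh\Big(\frac{\pi\lambda}{2}\Big)\,\Theta_{0,i\lambda}(\psi_{u,v})+\coth\Big(\frac{\pi\lambda}{2}\Big)\,\Theta_{1,i\lambda}(\psi_{u,v})\Big)\,,
\]
and $\int_\R|\varphi|\leq\|u\|\,\|v\|$ by the Cauchy--Schwarz inequality. The characters are even and entire in $\lambda$, so the lemma applies. It shows that the only real pole is $0$, with residue $\pi i\varphi(0)=\frac{i}{4\pi}(T_{1,0}u,v)$, and that
\[
R(z)=R(-z)+\frac i4\Big(\tanh\Big(\frac{\pi z}{2}\Big)\,T_{0,iz}+\coth\Big(\frac{\pi z}{2}\Big)\,T_{1,iz}\Big)\,.
\]
(For real $z\ne0$, $R(z)u$ is a weak limit of distributions, hence a distribution.) In the lower half-plane $R(-z)$ is holomorphic. There $\tanh(\pi z/2)$ has its poles at $-in$ for $n$ odd, and $\coth(\pi z/2)$ at $-in$ for $n$ even. All of them are simple, with residue $2/\pi$. Since $T_{\varepsilon,n}\neq0$, the theorem follows.
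\end{proof}

\subsection{The residue representations}

Fix $n\in\ZZ_{\geq0}$ and $\varepsilon\not\equiv n$. Below, $\sigma$ runs over the constituents of $\pi_{\varepsilon,n}$.

\begin{lem}\label{lem:splitting}
The functions in $T_\sigma\Dc$ are polynomially bounded, so $T_\sigma\Dc\subseteq\Ss^*(\X)$. Let $\Mc_\sigma$ be the span of their $\G'$-translates. Then $T_{\varepsilon,n}\Dc=\bigoplus_\sigma T_\sigma\Dc$, and the $\G\G'$-module spanned by this space is $\bigoplus_\sigma\Mc_\sigma$.
\end{lem}

\begin{proof}
Let $\proj_m=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}\omega_0(k_\theta)\,d\theta$, and let $\proj_\sigma$ be the sum of the $\proj_m$ over the weights of $\sigma$. It preserves $\Dc$, since the Fourier series $\sum_m\proj_mu$ of any $u\in\Dc$ converges absolutely in $\Dc$. By \eqref{rules}, $T_\sigma\proj_m=0$ unless $m$ is a weight of $\sigma$. The constituents have disjoint sets of weights, and their characters add up to $\Theta_{\varepsilon,n}$. Hence
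\[
T_{\varepsilon,n}=\sum_\sigma T_\sigma\,,\qquad T_\sigma=T_{\varepsilon,n}\proj_\sigma\,,
\]
and so $T_{\varepsilon,n}\Dc=\sum_\sigma T_\sigma\Dc$. By \eqref{proper}, $|u(gx)|\leq\|u\|_\infty(C_u|x|/|g|)^{n+2}$. Thus \eqref{growth} gives $T_{\varepsilon,n}u(x)=O(|x|^{n+2})$.

Finally, $\proj_m$ commutes with $T_\sigma$ and with $\G'$, so it annihilates $\Mc_\sigma$ unless $m$ is a weight of $\sigma$. A distribution annihilated by every $\proj_m$ is zero. So the sums are direct.
\end{proof}

\begin{pro}\label{pro:unitary}
Let $\sigma$ be $\Dsf^{\pm n}$, $\Dsf^0_\pm$ or, if $p\geq3$, the trivial representation $\V_1$. The action of $\Pg'$ on $\Hc_\sigma$ extends to $\G'$ in such a way that $\Hc_\sigma=\sigma\otimes\sigma'$, where $\sigma'$ is irreducible, unitary and in Howe's correspondence with $\sigma$. There is an injective $\G\G'$-map $\iota:\Hc_\sigma\to\Ss^*(\X)$ with $\iota(\widehat u)=T_\sigma u$ for $u\in\Dc$. In particular, $T_\sigma\Dc$ and $\Mc_\sigma$ are identified with dense subspaces of $\sigma\otimes\sigma'$.
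\end{pro}

\begin{proof}
We treat $\Dsf^0_-$ and $\Dsf^0_+$ together, by taking $\sigma=\pi_{1,0}$ and $\Hc_\sigma=\Hc_{\Dsf^0_-}\oplus\Hc_{\Dsf^0_+}$. The two summands are inequivalent, so the $\widehat u$ are still dense. By \eqref{unfolding}, $\Hc_\sigma$ is in every case the Hausdorff completion of $\Dc$ for the form $\langle u,v\rangle=(T_\sigma u,v)$.

This form extends to a continuous $\G\G'$-invariant form on $\Ss(\X)$. Indeed, if $\sigma=\Dsf^{\pm n}$, then by the Plancherel formula it equals $\frac{2\pi}{n}(E_\sigma u,v)$, where $E_\sigma$ is the orthogonal projection onto the $\sigma$-isotypic subspace of $\L^2(\X)$. This projection commutes with $\G\G'$. In the other two cases $\Theta_\sigma$ is a measure, and we set
\begin{equation}\label{extension}
\langle u,v\rangle=\int_\G\int_\X u(gx)\overline{v(x)}\,dx\,d\Theta_\sigma(g)\qquad(u,v\in\Ss(\X))\,.
\end{equation}
Let $q(u)=\sup_x(1+|x|^2)^{p+1}|u(x)|$. The substitution $x\mapsto(1+g^tg)^{-1/2}x$ gives
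\[
\int_\X|u(gx)v(x)|\,dx\leq\int_\X\frac{q(u)q(v)\,dx}{(1+|x|^2+|gx|^2)^{p+1}}=\frac{C\,q(u)q(v)}{\det(1+g^tg)^{p/2}}\,,
\]
and $\det(1+g^tg)=2+|g|^2$. By \eqref{growth} for $\pi_{1,0}$, and by \eqref{Haar} for $\V_1$, the integral \eqref{extension} converges absolutely and defines a continuous form. The form is $\G'$-invariant because the inner integral is $(\omega_0(g^{-1})u,v)$. It is $\G$-invariant because $\Theta_\sigma$ is invariant under conjugation.

Choose $\chi_k\in\Dc$ with $0\leq\chi_k\leq1$ and $\chi_k\to1$ pointwise on $\X^{\max}$. For $v\in\Ss(\X)$, dominated convergence gives in all cases
\[
\langle\chi_kv,\chi_kv\rangle\to\langle v,v\rangle\,,\qquad\langle v-\chi_kv,v-\chi_kv\rangle\to0\,.
\]
So the extended form is positive semidefinite and $\Dc$ is dense for it. Therefore $\Hc_\sigma$ is also the Hausdorff completion of $\Ss(\X)$. It inherits a unitary action of $\G\G'$, extending that of $\G\times\Pg'$, and $v\mapsto\widehat v$ extends to a continuous $\G\G'$-map $\Ss(\X)\to\Hc_\sigma$ with dense range. The adjoint $\iota$ of this map is injective and equivariant. For $u\in\Dc$ and $v\in\Ss(\X)$, the polynomial bound of Lemma \ref{lem:splitting} yields
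\[
(\iota(\widehat u),v)=\lim_k\,\langle u,\chi_kv\rangle=\lim_k\,(T_\sigma u,\chi_kv)=(T_\sigma u,v)\,.
\]

Since $\G'$ commutes with $\G$, it preserves each of $\Hc_{\Dsf^0_\pm}$, and we may again take $\sigma$ irreducible. Then $\G$ acts on $\Hc_\sigma$ by a multiple of $\sigma$, so $\Hc_\sigma=\sigma\otimes\sigma'$ for a unitary representation $\sigma'$ of $\G'$. It is irreducible by Lemma \ref{lem:Mackey}. The map $v\mapsto\widehat v$ shows that it corresponds to $\sigma$.
\end{proof}

\begin{pro}\label{pro:cone}
For $n>0$ we have $\Mc_{\V_n}=\V_n\otimes(\V_n)'$. The $\G'$-module $(\V_n)'$ embeds in the space of distributions homogeneous of degree $n+1-p$ on the light cone $\Gamma=\{Q=0\}\setminus\{0\}$. In particular, it is admissible and quasi-simple.
\end{pro}

\begin{proof}
Let $u\in\Dc$. By \eqref{rules}, $A\mapsto\tr(A\,\widehat u(\cdot))$ is a $\G$-map defined on $\End(\V_n)$, with $\G$ acting by left multiplication, and its range contains $T_{\V_n}u$. So $\G$ acts on $T_{\V_n}\Dc$, and hence on $\Mc_{\V_n}$, by a multiple of $\V_n$. Thus $\Mc_{\V_n}=\V_n\otimes(\V_n)'$, where $(\V_n)'$ consists of the $\phi\in\Mc_{\V_n}$ with
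\[
\omega_0(e^-)\phi=0\,,\qquad\omega_0(h)\phi=(1-n)\phi\,.
\]
Let $\phi$ be any tempered solution of these equations. By \eqref{sl2}, $Q\wt\phi=0$ and $\wt\phi$ is homogeneous of degree $n-1-p$. Away from the origin $dQ\neq0$, so there $\wt\phi=f\,\delta(Q)$ for a unique distribution $f$ on $\Gamma$, homogeneous of degree $n+1-p$. The map $\phi\mapsto f$ commutes with $\G'$. It is injective, because a non-zero homogeneous distribution supported at the origin has degree at most $-2p$.

The distributions of a fixed degree on $\Gamma$ form a degenerate principal series: their even and odd parts are induced from two characters, with the same differential, of the stabilizer of an isotropic line. So the center of the enveloping algebra acts on them by scalars. Under the maximal compact subgroup $\Og_p\times\Og_p$ they are the distributions on $S^{p-1}\times S^{p-1}$, in which each type occurs at most once.
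\end{proof}

The same embedding applies to the closure of $(\V_n)'$ in $\Ss^*(\X)$, since only the two equations were used. We can now state the description of the residue representations.

\begin{thm}\label{thm:main}
Let $p\geq2$, $n\in\ZZ_{\geq0}$ and $\varepsilon\not\equiv n$. The range $T_{\varepsilon,n}\Dc$ of the residue at $-in$ is contained in $\Ss^*(\X)$. The $\G\G'$-module which it spans is, after completion of the unitary summands, the following.
\begin{itemize}
\item For $n=0$:
\[
\big(\Dsf^0_-\otimes(\Dsf^0_-)'\big)\oplus\big(\Dsf^0_+\otimes(\Dsf^0_+)'\big)\,.
\]
\item For $n>0$:
\[
\big(\Dsf^{-n}\otimes(\Dsf^{-n})'\big)\oplus\big(\V_n\otimes(\V_n)'\big)\oplus\big(\Dsf^{n}\otimes(\Dsf^{n})'\big)\,.
\]
\end{itemize}
The representations $(\Dsf^0_\pm)'$ and $(\Dsf^{\pm n})'$ are irreducible and unitary, and Howe's correspondence attaches them to $\Dsf^0_\pm$ and $\Dsf^{\pm n}$. The module $(\V_n)'$ is non-zero, admissible and quasi-simple. The representation $(\V_1)'$ is irreducible and unitary.
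\end{thm}

\begin{proof}
Lemma \ref{lem:splitting} gives the direct sum, and Propositions \ref{pro:unitary} and \ref{pro:cone} identify the summands. This leaves only the last assertion for $p=2$, which is Lemma \ref{lem:O22} below.
\end{proof}

\appendix

\section{The trivial constituent for $(\Sp_2(\R),\Og_{2,2})$}\label{appendix}

For $p=2$ and $\sigma=\V_1$ the integral \eqref{extension} diverges in general, but the module $\Mc_{\V_1}=(\V_1)'$ can be written down.

Identify the real projective line $\PP^1$ with the unit circle. The Dirichlet integral of the harmonic extension to the disc is the square of a Hilbert norm on $C^\infty(\PP^1)/\CC$. By conformal invariance, this norm is preserved by $\GL_2(\R)$; see e.g.\ \cite{NS95}. Let $\Hc$ be the completion. Since $C^\infty(\PP^1)$ is the space of $\pi_{0,-1}$, we have $\Hc=\Dsf^{-1}\oplus\Dsf^1$ under $\SL_2(\R)$. The matrices of determinant $-1$ interchange the two summands.

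\begin{lem}\label{lem:O22}
If $p=2$, then $\Mc_{\V_1}$ is isomorphic to a dense submodule of an irreducible unitary representation of $\Og_{2,2}$ on $\Hc\oplus\Hc$.
\end{lem}

\begin{proof}
Identify $(x_1,\eta)$ with the matrix $M$ whose rows are $x_1$ and $\eta j$. Then $Q=\det M$. The group $\G'$ is generated by the transposition and by the maps $M\mapsto a_1Ma_2$ with $\det a_1=\det a_2=\pm1$. A matrix $M\in\Gamma$ has a column space $\xi\in\PP^1$ and a row space $\xi'\in\PP^1$. The transposition interchanges $\xi$ and $\xi'$, and the other generators act on them by M\"obius transformations. So $\G'$ acts on the functions $f_1(\xi)+f_2(\xi')$ modulo constants, and this gives a unitary representation on $\Hc\oplus\Hc$. Under $\SL_2(\R)\times\SL_2(\R)$ it is the sum of the four inequivalent irreducible representations $\Dsf^{\pm1}\otimes\V_1$ and $\V_1\otimes\Dsf^{\pm1}$. As $\G'$ permutes them transitively, it is irreducible.

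An element $\phi$ of $T_{\V_1}\Dc$ is a compactly supported smooth function of $\det x=x_1jx_2^t$. So
\[
\phi(x)=\int_\R f(\xi)\,e^{2\pi i\,\xi\,x_1jx_2^t}\,d\xi\,,\qquad
\wt\phi=\int_\R f(\xi)\,\delta(\eta-\xi x_1j)\,d\xi=f(\xi)\,\delta(Q)\,,
\]
with $f$ a real analytic Schwartz function. When $\eta=\xi x_1j$, the rows of $M$ are $x_1$ and $-\xi x_1$, so $\xi$ is indeed an affine coordinate of the column space. As a function on $\PP^1$, $f$ is smooth and vanishes to infinite order at $\infty$.

It follows that every $\phi\in\Mc_{\V_1}$ satisfies $\wt\phi=(f_1(\xi)+f_2(\xi'))\,\delta(Q)$, where $f_1$ and $f_2$ are finite sums of M\"obius translates of such functions $f$. This defines a $\G'$-map $\Mc_{\V_1}\to\Hc\oplus\Hc$. To see that it is injective, group the translates as $f_1=\sum_y f_{1,y}$, where $y$ runs over distinct points of $\PP^1$ and $f_{1,y}$ is analytic off $y$ and vanishes to infinite order at $y$. If $f_1$ is constant, then each $f_{1,y}$ is analytic at $y$ too, and is therefore zero. The same holds for $f_2$. The range of the map is non-zero and invariant, hence dense.
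\end{proof}

\begin{rem}
The elements of $T_{\V_1}\Dc$ have $f_2=0$, so this space is not stable under the transposition. Passing to the $\G'$-span in Theorem \ref{thm:main} is therefore necessary. Notice also that for $p=2$ the representation $(\V_1)'$ is not the one attached to $\V_1$ by Howe's correspondence. The latter is trivial, because $\delta(\det x)$ has partial Fourier transform $\delta(Q)$ and so is fixed by $\G\G'$. This is an instance of the case excluded in \cite{Li89}.
\end{rem}

\begin{thebibliography}{BPP23}

\bibitem[BPP23]{BPP23}
R.~Bramati, A.~Pasquale and T.~Przebinda.
\newblock The resonances of the Capelli operators for small split orthosymplectic dual pairs.
\newblock {\em J. Lie Theory}, 33(1):93--132, 2023. arXiv:2208.01759.

\bibitem[DZ19]{DZ19}
S.~Dyatlov and M.~Zworski.
\newblock {\em Mathematical theory of scattering resonances}.
\newblock American Mathematical Society, Providence, RI, 2019.

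\bibitem[FS23]{FS23}
J.~Frahm and P.~Spilioti.
\newblock Resonances and residue operators for pseudo-Riemannian hyperbolic spaces.
\newblock arXiv:2303.04780, 2023.

\bibitem[How79]{How79}
R.~Howe.
\newblock $L^2$-duality for stable reductive dual pairs.
\newblock Preprint, 1979.

\bibitem[How89]{How89}
R.~Howe.
\newblock Transcending classical invariant theory.
\newblock {\em J. Amer. Math. Soc.}, 2:535--552, 1989.

\bibitem[HP09]{HP09}
J.~Hilgert and A.~Pasquale.
\newblock Resonances and residue operators for symmetric spaces of rank one.
\newblock {\em J. Math. Pures Appl. (9)}, 91:495--507, 2009.

\bibitem[HT92]{HT92}
R.~Howe and E.-C. Tan.
\newblock {\em Nonabelian harmonic analysis}.
\newblock Springer-Verlag, New York, 1992.

\bibitem[HT93]{HT93}
R.~Howe and E.-C. Tan.
\newblock Homogeneous functions on light cones: the infinitesimal structure of some degenerate principal series representations.
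\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 28(1):1--74, 1993.

\bibitem[Kna86]{Kna86}
A.~W. Knapp.
\newblock {\em Representation theory of semisimple groups}.
\newblock Princeton University Press, Princeton, NJ, 1986.

\bibitem[KR90]{KR90}
S.~Kudla and S.~Rallis.
\newblock Degenerate principal series and invariant distributions.
\newblock {\em Israel J. Math.}, 69:25--45, 1990.

\bibitem[Lan85]{Lan85}
S.~Lang.
\newblock {\em ${\rm SL}_2({\bf R})$}.
\newblock Springer-Verlag, New York, 1985.

\bibitem[Li89]{Li89}
J.-S. Li.
\newblock Singular unitary representations of classical groups.
\newblock {\em Invent. Math.}, 97:237--255, 1989.

\bibitem[MW00]{MW00}
R.~J. Miatello and C.~E. Will.
\newblock The residues of the resolvent on Damek--Ricci spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 128:1221--1229, 2000.

\bibitem[NS95]{NS95}
S.~Nag and D.~Sullivan.
\newblock Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle.
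\newblock {\em Osaka J. Math.}, 32:1--34, 1995.

\bibitem[Prz93]{Prz93}
T.~Przebinda.
\newblock Characters, dual pairs, and unitary representations.
\newblock {\em Duke Math. J.}, 69(3):547--592, 1993.

\bibitem[Rob23]{Rob23}
S.~Roby.
\newblock Resonances of the d'Alembertian on the Anti-de Sitter space ${\rm SO}_e(2,2)/{\rm SO}_e(2,1)$.
\newblock arXiv:2305.05922, 2023.

\bibitem[SW71]{SW71}
E.~M. Stein and G.~Weiss.
\newblock {\em Introduction to Fourier analysis on Euclidean spaces}.
\newblock Princeton University Press, Princeton, NJ, 1971.

\end{thebibliography}

\end{document}
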